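\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Special metrics and the triality class}

\vspace{25pt}
{\bf ABSTRACT}
\end{center}

\noindent We determine which closed $8$--manifolds carry a topological $PSU(3)$--structure, and which triality classes occur. The earlier criteria of Witt and of \v Cadek, Crabb and Van\v zura require the structure group to lift to $SU(3)$ or $U(3)$. We assume no lift. A secondary obstruction in degree $7$ then appears; we give a formula for it and show that it cannot be omitted. We also construct two non--symmetric harmonic $PSU(3)$--structures on $SU(3)$. To our knowledge they are the first such structures on a compact simply--connected manifold. Together with the bi--invariant structure they exhaust, up to scale, the compact simply--connected homogeneous examples with isotropy of positive dimension.

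\section{Introduction}

A $3$--form $\rho$ on an oriented $8$--manifold $M$ which is pointwise equivalent to the Cartan form of $\mf{su}(3)$ reduces the frame bundle to $PSU(3)\subset SO(8)$. One speaks of a {\em topological $PSU(3)$--structure}. Hitchin~\cite{hi01} showed that the critical points of the volume among closed forms of this type in a fixed cohomology class are the {\em harmonic} structures, that is, the solutions of
\begin{equation}\label{harmonic}
d\rho=0,\quad d\star_\rho\rho=0.
\end{equation}
The model is the symmetric space $SU(3)$, and Hitchin asked for compact examples which are not symmetric. Witt~\cite{wi06} approached this in two steps: decide which manifolds carry a topological structure, then solve~(\ref{harmonic}). We improve his result at each step.

The first step is governed by the {\em triality class} $t\in H^2(M,\Z_3)$, which obstructs lifting the structure group to $SU(3)$. The existence theorem of~\cite[\S3]{wi06}, which uses ideas of Crabb, concerns $t=0$. \v Cadek, Crabb and Van\v zura~\cite[\S6]{ccv08} amended its condition on $w_6$ and treated every $t$ with an integral lift, that is, the structures which lift to $U(3)$. We settle the problem for all $t$ (Theorem~\ref{main}). For instance, let $M$ be closed and simply--connected, and write $q=p_1/2$ for the spin characteristic class. Then $M$ has a $PSU(3)$--structure precisely if it is spin, $e=0$, $4p_2=p_1^2$, and either $q$ is congruent mod $3$ to the square of a non--zero class in $H^2(M,\Z_3)$, or $q$ is divisible by $3$ and the signature by $9$. If $H_1(M,\Z)$ has $3$--torsion there is one more obstruction $\kappa(t,q)$, and it can be the only one which fails to vanish (Example~\ref{exkappa}). The criterion for $t=0$ is quoted in~\cite[\S7]{lpv08} as a criterion for arbitrary $PSU(3)$--structures. Example~\ref{exnolift} shows that it is not necessary: there is a simply--connected manifold which has $PSU(3)$--structures, none of which lifts even to $U(3)$.

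The proof combines the index argument of~\cite{ccv08,wi06} with the Postnikov tower of $BPSU(3)$. The towers of the spaces $BPU(n)$ have been studied in connection with the period--index problem, by Gu~\cite{gu19} and, by means of Massey products and $\smile_1$--products, by Crowley and Gu~\cite{crgu26}. Those papers bound the index of a Brauer class, whereas we need a bundle of rank exactly three with prescribed characteristic classes.

For the second step, Witt's compact non--symmetric example is a nilmanifold. Conti, Madsen and Salamon~\cite{cms} found simply--connected non--symmetric solutions of the analogous equation for $Sp(1)\cdot Sp(2)$. They also showed that their method produces no new harmonic $PSU(3)$--structure on $SU(3)$~\cite[Proposition 6.1]{cms}. We find that $SU(3)$ nevertheless carries two non--symmetric harmonic structures (Theorem~\ref{newexamples}). They are explicit, left--invariant, and cohomologous to the Cartan form. Moreover, every compact simply--connected homogeneous harmonic $PSU(3)$--manifold is $SU(3)$ with a left--invariant form, and up to scale exactly three have an automorphism group of dimension greater than $8$ (Theorem~\ref{homog}). We do not classify the left--invariant solutions with finite isotropy, and we do not know a compact simply--connected solution on a manifold other than $SU(3)$.

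\section{Stable forms with a circle symmetry}\label{algebra}

This section provides the linear algebra for Section~\ref{examples}. Let $E_1,\ldots,E_8$ be a basis of a real vector space $V$, with dual basis $e_1,\ldots,e_8$. We write $e_{ij}=e_i\wedge e_j$ etc.\ and put
$$
\begin{array}{lll}
\omega_1=e_{47}-e_{56},&\omega_2=e_{46}+e_{57},&\omega_3=e_{45}-e_{67},\\
\eta_1=e_{47}+e_{56},&\eta_2=e_{46}-e_{57},&\omega_0=e_{45}+e_{67}.
\end{array}
$$
Let $W$ be the span of $E_4,\ldots,E_7$, and define an inner product on $\Lambda^2W^*$ by $\alpha\wedge\alpha'=2\langle\alpha,\alpha'\rangle e_{4567}$. The six forms are orthogonal. Those in the first row have square $-1$, the others have square $1$. In the Gell--Mann basis of $V=\mf{su}(3)$, the Cartan form is
$$
\rho_0=e_{123}+\tfrac12\sum_{i=1}^3e_i\wedge\omega_i+\tfrac{\sqrt3}2e_8\wedge\omega_0.
$$
The elements of its $GL(V)$--orbit will be called {\em $PSU(3)$--forms}. The orbit is open, and the stabiliser of $\rho_0$ is $Aut(\mf{su}(3))$, with identity component $PSU(3)$~\cite{hi01,lpv08}.

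By~\cite{saki77} there is a polynomial $f$ of degree $16$ on $\Lambda^3V^*$ such that $f(A^*\rho)=(\det A)^6f(\rho)$, and such that $f(\rho)\neq0$ if and only if the orbit of $\rho$ is open. We normalise it by $f(\rho_0)=1$. Then the metric of a $PSU(3)$--form $\rho$ has volume density $f(\rho)^{1/6}|e_{1\ldots8}|$. Further, any form joined to $\rho_0$ by a path in $\{f\neq0\}$ is a $PSU(3)$--form.

Let $S_1$ and $S_2$ be the circles in $PSU(3)$ generated by $E_8$ and $E_3$. The circle $S_1$ fixes the span $K$ of $E_8,E_1,E_2,E_3$ and acts on $W\cong\C^2$ by scalars. Its invariant $3$--forms are therefore
\begin{equation}\label{type1}
\rho=Y\hook e_{8123}+\tfrac{\sqrt3}2\alpha_0\wedge\omega_0+\tfrac12\sum_{i=1}^3\alpha_i\wedge\omega_i,\qquad Y\in K,\quad\alpha_0,\ldots,\alpha_3\in K^*.
\end{equation}
For these we define $D$ and $Q$ by
$$
\alpha_0\wedge\alpha_1\wedge\alpha_2\wedge\alpha_3=D\,e_{8123},\qquad Q=\alpha_0(Y)^2-\tfrac13\sum_{i=1}^3\alpha_i(Y)^2.
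$$
The circle $S_2$ fixes the span $\mf t$ of $E_3,E_8$. It acts with weight $2$ on the span of $E_1,E_2$ and with weight $1$ on $W\cong\C^2$, where the complex structure is now that of $\omega_3$. Its invariant $3$--forms are
\begin{equation}\label{type2}
\rho=(Y\hook e_{83})\wedge e_{12}+\tfrac12{\rm Re}\big(\lambda(e_1+ie_2)\wedge(\omega_1-i\omega_2)\big)+e_3\wedge\Omega_3+e_8\wedge\Omega_8,
\end{equation}
where $Y\in\mf t$, $\lambda\in\C$, and $\Omega_3,\Omega_8$ lie in the span of $\omega_3,\omega_0,\eta_1,\eta_2$. With $\Omega_Y=e_3(Y)\Omega_3+e_8(Y)\Omega_8$ we put
$$
R=\tfrac43\langle\Omega_Y,\Omega_Y\rangle,\qquad\Gamma=\tfrac{16}3\big(\langle\Omega_3,\Omega_8\rangle^2-\langle\Omega_3,\Omega_3\rangle\langle\Omega_8,\Omega_8\rangle\big).
$$

\begin{prop}\label{volume}
{\rm (i)} For the forms~(\ref{type1}), $f=D^2Q^2$. Those which are $PSU(3)$--forms satisfy $D\neq0$ and $Q>0$.

{\rm (ii)} For the forms~(\ref{type2}), $f=|\lambda|^4R^2\Gamma$. Those which are $PSU(3)$--forms satisfy $R>0$ and $\Gamma>0$.
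\end{prop}

\begin{proof}
Suppose that $A^*\rho_0$ is $S_j$--invariant. Then $AS_jA^{-1}$ is a circle in $PSU(3)$ with the same weights as $S_j$. An element of $\mf{su}(3)$ is determined up to automorphisms by its eigenvalues in the adjoint representation, so we may choose $A$ to commute with $S_j$. Thus the $S_j$--invariant $PSU(3)$--forms make up a single orbit of the centraliser of $S_j$ in $GL(V)$. This orbit is open in the space of invariant forms, so it suffices to check the polynomial identities there. At $\rho_0$ we have $D=Q=\lambda=R=\Gamma=1$.

The centraliser of $S_1$ is $GL(K)\times GL(2,\C)$. Pull back by an element whose components $A_1,A_2$ have real determinants $a$ and $m>0$. Then $Y$ becomes $aA_1^{-1}Y$, and $A_2$ scales $\langle\cdot\,,\cdot\rangle$ by $m$. Since $Q$ is $4/3$ times the square of $(Y\hook\rho)_{|W}$, it is multiplied by $a^2m$, while $D$ is multiplied by $\pm am^2$. So $D^2Q^2$ is multiplied by $(am)^6$, which proves (i).

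The centraliser of $S_2$ is $GL(\mf t)\times GL(1,\C)\times GL(2,\C)$. If the components have real determinants $a$, $n>0$ and $m>0$, then $|\lambda|^2$, $R$ and $\Gamma$ are multiplied by $nm$, $a^2n^2m$ and $a^2m^2$. So $|\lambda|^4R^2\Gamma$ is multiplied by $(anm)^6$, which proves (ii).
\end{proof}

\section{Topological reductions with arbitrary triality class}\label{topred}

We write $r_p$ for reduction mod $p$, and $\beta_p:H^k(\cdot\,,\Z_p)\to H^{k+1}(\cdot\,,\Z)$ for the Bockstein map. A spin vector bundle has an integral class $q$ of degree $4$ with $2q=p_1$ and $r_2q=w_4$.

Let $B=BPSU(3)=BPU(3)$. It carries the universal triality class $t$ and the class $q$ of the adjoint bundle. On $BU(3)$ these become $r_3c_1$ and $c_1^2-3c_2$, and the adjoint bundle has $e=0$ and $p_2=q^2$ there~\cite[Lemma 6.1]{ccv08}. The last two relations therefore hold rationally on $B$. By~\cite[Theorem 1.1]{gu21},
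\begin{equation}\label{cohB}
H^4(B,\Z)\cong\Z,\qquad H^5(B,\Z)=H^7(B,\Z)=0.
\end{equation}
Hence $q$ generates $H^4(B,\Z)$, and $H^4(B,\Z_3)=\Z_3\cdot r_3q$ injects into $H^4(BU(3),\Z_3)$. It follows that
\begin{equation}\label{primary}
r_3q=t^2.
\end{equation}

This relation gives rise to a secondary class. We use normalised integral cochains with the Alexander--Whitney product. For a $3$--cocycle $b$, define $h:C^n\to C^{n+2}$ by
\begin{equation}\label{defh}
(hx)(0,\ldots,n+2)=-\sum_{i=0}^{n-1}x(0,\ldots,i,i+3,\ldots,n+2)\,b(i,\ldots,i+3).
\end{equation}
Up to sign, $hx$ is Steenrod's product $x\smile_1b$. Its iterates are used in a similar way in~\cite{crgu26,kr66}.

\begin{defn}
A pair of cochains $(l,u)\in C^2(X)\times C^4(X)$ is {\em admissible} if $\delta l=3b$ for some $b$ and $\delta u=bl+lb$. It {\em represents} the classes $t=[l\bmod3]$ and $q=[l^2-3u]$. We put
$$
\kappa(l,u)=b\,(u+hl)+(hb)\,l+h^2b\in C^7(X).
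$$
\end{defn}

In Appendix~\ref{cochains} we show that $27\kappa(l,u)$ is a coboundary. So $\kappa(l,u)$ is a cocycle whose class is killed by $27$.

Let $B_4$ be the simplicial set whose $n$--simplices are the admissible pairs on $\Delta^n$. Admissible pairs on a space $X$ are then simplicial maps from its singular complex to $B_4$, and $t$, $q$, $\kappa$ are pulled back from classes on $B_4$. The cochains $l$ with $\delta l\equiv0\bmod3$ form a simplicial abelian group $L$. Reduction mod $3$ maps $L$ onto the standard model of $K(\Z_3,2)$ with contractible kernel. The projection $B_4\to L$ is the pull--back, under $l\mapsto bl+lb$, of the principal fibration $\delta:C^4(\Delta^\bullet)\to Z^5(\Delta^\bullet)$. We obtain a Kan fibration
\begin{equation}\label{fibration}
K(\Z,4)\to B_4\to L\simeq K(\Z_3,2),
\end{equation}
and $q$ restricts to $-3$ times the fundamental class of the fibre.

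\begin{lem}\label{coset}
Let $t\in H^2(X,\Z_3)$ and $q\in H^4(X,\Z)$ satisfy~(\ref{primary}). Then $(t,q)$ is represented by an admissible pair. The classes $[\kappa(l,u)]$ of all such pairs form a single coset
$$
\kappa(t,q)\in H^7(X,\Z)\big/\{\beta_3t\cdot x\,|\,x\in H^4(X,\Z),\ 3x=0\}.
$$
\end{lem}

\begin{proof}
Choose an integral cochain $l$ whose reduction represents $t$, and a cocycle $q_0$ representing $q$. By~(\ref{primary}), $q_0-\delta w=l^2-3u$ for some cochains $w$ and $u$, and $(l,u)$ is admissible. Two choices of $l$ give homotopic maps to $L$. By homotopy lifting in~(\ref{fibration}), every pair representing $(t,q)$ is homotopic to one of the form $(l,u+x)$. Here $x$ can be any cocycle with $3[x]=0$. Finally, for every $4$--cocycle $x$,
\begin{equation}\label{affine}
\kappa(l,u+x)=\kappa(l,u)+bx,
\end{equation}
and $[b]=\beta_3t$.
\end{proof}

\begin{thm}\label{main}
Let $M$ be a closed, connected and oriented $8$--manifold, and let $t\in H^2(M,\Z_3)$. Then $M$ carries a topological $PSU(3)$--structure with triality class $t$ if and only if the following conditions hold.

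{\rm (i)} $M$ is spin, $e=0$ and $4p_2=p_1^2$.

{\rm (ii)} The class $q=q(TM)$ satisfies $r_3q=t^2$.

{\rm (iii)} $\kappa(t,q)=0$.

{\rm (iv)} If $t$ is the reduction of a torsion class in $H^2(M,\Z)$, then $\sgn(M)\equiv0\bmod9$.
\end{thm}

We prepare the proof by identifying two Postnikov invariants of $B$. The groups $\pi_2(B),\ldots,\pi_7(B)$ are $\Z_3,\,0,\,\Z,\,0,\,\Z,\,\Z_6$. An admissible pair representing the universal classes gives a map $B\to B_4$. It is an isomorphism on $\pi_2$, which is detected by $t$. It is also an isomorphism on $\pi_4$, since on both spaces $q$ takes the value $\pm3$ on a generator. So $B_4$ is the fourth Postnikov section of $B$, and the sixth section is a principal $K(\Z,6)$--fibration $B_6\to B_4$.

\begin{lem}\label{firstk}
A map $X\to B_4$ lifts to $B_6$ if and only if $\kappa$ and $\beta_2Sq^2r_2q$ pull back to zero.
\end{lem}

\begin{proof}
The group $H^7(B_6,\Z)$ injects into $H^7(B,\Z)$, which vanishes by~(\ref{cohB}). By the Serre exact sequence, the Postnikov invariant generates $H^7(B_4,\Z)$. Hence this group is cyclic, and a map lifts if and only if it annihilates it. We must show that the two given classes generate it.

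The map $q:B_4\to K(\Z,4)$ is an equivalence after inverting $3$, and $H^7(K(\Z,4),\Z)\cong\Z_2$ is generated by $\beta_2Sq^2r_2$ of the fundamental class. So $H^7(B_4,\Z)=A\oplus\Z_2$, where $A$ is a cyclic $3$--group and $\beta_2Sq^2r_2q$ generates $\Z_2$. Since $27\kappa=0$, we have $\kappa\in A$.

Now take $X=(S^2\cup_3e^3)\times S^4$ and pull back from the first factor an admissible pair with $t\neq0$. Its class $\kappa$ vanishes for dimensional reasons. Add to $u$ a cocycle generating $H^4(S^4,\Z)$. By~(\ref{affine}), the class $\kappa$ of the new pair generates $H^7(X,\Z)\cong\Z_3$. Thus the universal class $\kappa$ is not divisible by $3$, and it generates $A$.
\end{proof}

Let $(k_2,k_3)\in H^8(B_6,\Z_2\oplus\Z_3)$ be the next Postnikov invariant. A map from an $8$--complex to $B_6$ lifts to $B$ if and only if it annihilates $k_2$ and $k_3$. For $g:X\to B_6$ and $v\in H^6(X,\Z)$, let $g+v$ be the map obtained from the principal action of $K(\Z,6)$. It has the same classes $t$ and $q$ as $g$.

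\begin{lem}\label{secondk}
{\rm (i)} Let $N$ be a closed connected spin $8$--manifold with $q(TN)^2[N]$ even. If $g:N\to B_6$ satisfies $g^*q=q(TN)$, then $g^*k_2=0$.

{\rm (ii)} There is a sign $\epsilon$ such that $(g+v)^*k_3=g^*k_3+\epsilon\,g^*t\cdot r_3v$ for all $g:X\to B_6$ and $v\in H^6(X,\Z)$.
\end{lem}

\begin{proof}
(i) Let $B_6'$ be the common sixth Postnikov section of $BSU(3)$ and $BSU$. The map $B_6'\to B_6$ has fibre $K(\Z_3,1)$. After inverting $3$ it is an isomorphism on homology, and hence on spin bordism. So $3^j[N,g]=[N',g']$ for some $j\geq0$ and some $g'$ which factors through $B_6'$. As $\pi_7(BSU)=0$, this map lifts further to a stable $SU$--bundle $\zeta$ on $N'$.

The pull--back of $k_2$ to $BSU$ vanishes on $BSU(3)$, so it is a multiple of $r_2c_4$. It therefore suffices to show that $c_4(\zeta)[N']$ is even. The index of the Dirac operator twisted by $\zeta-\operatorname{rk}\zeta$ is the integer
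$$
\tfrac1{12}\big(c_2(\zeta)^2-2c_4(\zeta)+q(TN')c_2(\zeta)\big)[N'].
$$
Using $g'^*q=-3c_2(\zeta)$ and the bordism invariance of characteristic numbers, we find
$$
c_4(\zeta)[N']\equiv\tfrac1{18}\,g'^*q\,\big(g'^*q-3q(TN')\big)[N']=-3^{j-2}q(TN)^2[N]\pmod6.
$$
The integer on the right is even.

(ii) We have $H^2(B_6,\Z_3)=\Z_3\cdot t$, and $K(\Z,6)$ has no mod $3$ cohomology in degrees $7$ and $8$. The K\"unneth theorem, applied to the action $B_6\times K(\Z,6)\to B_6$, gives the formula with a universal constant $\epsilon\in\Z_3$. Suppose that $\epsilon=0$.

Let $x$ and $y$ generate $H^2$ and $H^6$ of $S^2\times S^6$. Let $g$ come from a $U(3)$--bundle on $S^2$ with $c_1=x$. Then $g+y$ annihilates $k_3$, and by (i) also $k_2$, so it lifts to a $PU(3)$--bundle. Since $H^3(S^2\times S^6,\Z)=0$, this lifts to a $U(3)$--bundle. Its first Chern class is $mx$ with $m\equiv1\bmod3$. Its restriction to $S^6$ generates $\pi_6(BU(3))$, so $c_3=\pm2y$. Consequently $ch_4=c_1c_3/6=\pm mxy/3$. This is impossible, for the Chern character is integral on a product of spheres.
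\end{proof}

The fact that $\epsilon\neq0$ can also be read off from Bott's computation of Samelson products in the unitary groups~\cite{bo60}.

\begin{proof}[Proof of Theorem~\ref{main}]
Conditions (i) and (ii) are necessary by the relations on $B$ recorded above, as $H^8(M,\Z)$ is torsion--free. Condition (iii) is necessary because $H^7(B,\Z)=0$. From now on we assume (i), (ii) and (iii). Then $p_2=q^2$, and the signature theorem and the definition of $\widehat A$ give
\begin{equation}\label{qsquare}
q^2[M]=15\sgn(M)=240\,\widehat A[M].
\end{equation}
In particular $q^2[M]$ is even.

Let $T$ be the torsion subgroup of $H^2(M,\Z)$. By Poincar\'e duality and universal coefficients, for each prime $p$,
\begin{equation}\label{duality}
r_pT\subset H^2(M,\Z_p)\mbox{ and }r_pH^6(M,\Z)\subset H^6(M,\Z_p)\mbox{ are each other's annihilators.}
\end{equation}
We deduce, by an argument going back to Massey~\cite{ma62}, that $w_6=Sq^2r_2q$ has an integral lift. The Wu classes of $M$ are $v_2=0$ and $v_4=w_4$. So for $z\in r_2T$,
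$$
z\,Sq^2w_4=Sq^2(zw_4)+z^2w_4=z^2w_4=z^4=0,
$$
because $z^4$ is the reduction of a torsion class in $H^8(M,\Z)$. Hence $\beta_2Sq^2r_2q=0$.

Suppose first that $t\notin r_3T$. By (iii) and Lemma~\ref{firstk} there is a map $g:M\to B_6$ with the classes $t$ and $q$. By~(\ref{duality}) there is a $v\in H^6(M,\Z)$ with $t\cdot r_3v\neq0$ in $H^8(M,\Z_3)\cong\Z_3$. By Lemma~\ref{secondk}, one of the maps $g$, $g+v$, $g+2v$ annihilates both $k_2$ and $k_3$. It lifts to a $PSU(3)$--bundle $P$ with triality class $t$, whose adjoint bundle has the same $q$, $p_2$ and $e$ as $TM$. These three classes determine an oriented spin vector bundle of rank $8$ over $M$~\cite[Proposition 3.3]{ccv08}. So $P$ is a topological $PSU(3)$--structure.

Suppose next that $t=r_3l$ with $l\in T$. A bundle with this triality class lifts to $U(3)$, and after tensoring with a line bundle the lift has $c_1=l$. By~\cite[Proposition 6.2]{ccv08}, under (i) there is a $U(3)$--bundle with Chern classes $l,u,v$ and adjoint bundle $TM$ if and only if
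$$
q=l^2-3u,\qquad r_2(v-lu)=w_6,\qquad\big(\tfrac12u(u+q)+l(v-lu)\big)[M]\equiv0\bmod6.
$$
The first equation has a solution $u$ by (ii). The second has a solution $v$ since $w_6$ has an integral lift. As $l$ is torsion, the third expression equals $-u^2[M]=-q^2[M]/9$. By~(\ref{qsquare}) this integer is even, and it is divisible by $3$ exactly when $9$ divides $\sgn(M)$.
\end{proof}

\begin{cor}\label{notorsion}
Let $M$ be a closed, connected and oriented $8$--manifold such that $H_1(M,\Z)$ has no $3$--torsion. Then $M$ carries a topological $PSU(3)$--structure if and only if it satisfies {\rm (i)} and either $r_3q=t^2$ for some $t\neq0$, or $r_3q=0$ and $\sgn(M)\equiv0\bmod9$.
\end{cor}

\begin{proof}
Condition (iii) is automatic since $27\kappa=0$ and $H^7(M,\Z)\cong H_1(M,\Z)$. Moreover $r_3T=0$.
\end{proof}

\begin{exmp}\label{exnolift}
Attach a $3$--cell to $\C P^1\subset\C P^2$ by a map of degree $3$, and let $X$ be the wedge of the result with two $3$--spheres. Then $\chi(X)=0$ and $H^2(X,\Z)=0$, while a generator $t$ of $H^2(X,\Z_3)$ has $t^2\neq0$. Pull back from $S^4$ a stable spin bundle with $r_3q=t^2$. Thicken $X$ to a compact $9$--dimensional handlebody with this stable tangent bundle, and let $M$ be its boundary.

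The map $M\to X$ is $4$--connected, and $\chi(M)=2\chi(X)=0$. The classes $p_1^2$ and $p_2$ vanish because they come from $X$. By Corollary~\ref{notorsion}, the simply--connected manifold $M$ has a $PSU(3)$--structure. No such structure lifts to $U(3)$: since $H^2(M,\Z)=0$ and $r_3q\neq0$, the equation $q=c_1^2-3c_2$ has no solution.
\end{exmp}

\begin{exmp}\label{exkappa}
Let $N=S^1\times S^3/\Z_3$ and $M_0=N\times K3$. Let $\theta$ and $a$ generate the first mod $3$ cohomology of $S^1$ and $S^3/\Z_3$, and let $y$ be the positive generator of $H^4(K3,\Z)$. Then $q=-24y$, and $t=\theta a$ satisfies (i), (ii) and (iv). Pull back from $N$ a pair representing $(t,0)$ and add to $u$ a cocycle representing $8y$. By~(\ref{affine}), $\kappa=8\beta_3t\cdot y$. The indeterminacy is zero, for the torsion of $H^4(M_0,\Z)$ lies in $H^2(N)\otimes H^2(K3)$. As $(a\kappa)[M_0]\neq0$, condition (iii) fails.

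We can arrange that it fails for every triality class allowed by (ii). The tangent bundle, the pair and $a$ define a map from $M_0$ to $Z=(BSpin\times_{K(\Z,4)}B_4)\times K(\Z_3,1)$, where the first factor is the homotopy pull--back along the classes $q$. By surgery below the middle dimension~\cite[Corollary 1]{kr99}, this is bordant to a $4$--connected map $M\to Z$. The signature is zero, so we can achieve $e=0$ by connected sums with $S^4\times S^4$ or $S^3\times S^5$. Then $M$ satisfies (i), (ii) and (iv). The map to $Z$ is still bijective on $H^2(\cdot\,,\Z_3)$ and on the torsion of $H^4(\cdot\,,\Z)$, and injective on $H^4(\cdot\,,\Z_3)$.

Thus $H^2(M,\Z_3)$ is spanned by $t$ and $z=r_3\beta_3a$, and $t^2$, $tz$, $z^2$ are independent. So only $\pm t$ satisfy (ii). Every element of the coset $\kappa(t,q)$ comes from an admissible pair on $Z$ representing $(t,q)$. By bordism invariance its product with $a$ is non--zero. Hence no $PSU(3)$--bundle on $M$ has the classes $(t,q)$, and by complex conjugation none has the classes $(-t,q)$. So $M$ has no $PSU(3)$--structure at all.
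\end{exmp}

\section{Harmonic examples}\label{examples}

{\bf Left--invariant examples.} We regard $e_1,\ldots,e_8$ as left--invariant $1$--forms on $SU(3)$, normalised by $de_a=E_a\hook\rho_0$. For cyclic permutations $(i,j,k)$ of $(1,2,3)$,
\begin{equation}\label{structure}
\begin{array}{lll}
de_i=e_{jk}+\frac12\omega_i,&\quad d\omega_i=e_j\wedge\omega_k-e_k\wedge\omega_j,&\quad d\eta_1=\sqrt3\,e_8\wedge\eta_2,\\[4pt]
de_8=\frac{\sqrt3}2\omega_0,&\quad d\omega_0=0,&\quad d\eta_2=-\sqrt3\,e_8\wedge\eta_1.
\end{array}
\end{equation}
For a circle $S\subset PSU(3)$, let $\Lambda^p_S$ be the space of $S$--invariant elements of $\Lambda^pV^*$, and put $\mathcal P_S=\rho_0+d\Lambda^2_S$. The next lemma is Hitchin's variational principle~\cite{hi01} combined with symmetric criticality~\cite{pa79}.

\begin{lem}\label{critical}
Every left--invariant and $S$--invariant harmonic $PSU(3)$--form on $SU(3)$ is a non--zero multiple of an element of $\mathcal P_S$. A $PSU(3)$--form in $\mathcal P_S$ is harmonic if and only if it is a critical point of $f_{|\mathcal P_S}$.
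\end{lem}

\begin{proof}
A non--zero harmonic form is not exact, and $[\rho_0]$ spans $H^3(SU(3),\mathbb R)$. Averaging a primitive gives the first claim.

The derivative of $f$ at a $PSU(3)$--form $\rho$ is invariant under the stabiliser of $\rho$, and $\rho$ spans the $3$--forms invariant under this group. So the derivative is a non--zero multiple of $\chi\mapsto\chi\wedge\star_\rho\rho$. Left--invariant $7$--forms on $SU(3)$ are closed. Hence $\rho$ is critical if and only if $\gamma\wedge d\star_\rho\rho=0$ for all $\gamma\in\Lambda^2_S$. Since $d\star_\rho\rho\in\Lambda^6_S$ and the pairing of $\Lambda^2_S$ with $\Lambda^6_S$ is non--degenerate, this means $d\star_\rho\rho=0$.
\end{proof}

\begin{prop}\label{solutions}
Put $x_1=(\sqrt{193}-7)/24$, $x_2=(1+2\sqrt2)/7$ and
\begin{align*}
\rho_1&=\rho_0+d\Big(\sqrt{x_1}\,e_{18}+\tfrac12\sqrt{7x_1+6}\;\omega_2\Big),\\
\rho_2&=\rho_0+d\Big(\sqrt{x_2}\,e_{38}+\tfrac12\sqrt{2x_2(1+x_2)}\;\eta_1\Big).
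\end{align*}
For $j=1,2$, the harmonic $PSU(3)$--forms in $\mathcal P_{S_j}$ are, up to conjugation, exactly $\rho_0$ and $\rho_j$. Moreover $1<f(\rho_2)<f(\rho_1)$.
\end{prop}

\begin{proof}
We start with $S_1$. The space $\Lambda^2_{S_1}$ is spanned by the closed forms $de_1,de_2,de_3,de_8$ and by $e_{i8}$, $\omega_i$ for $i=1,2,3$. So $\mathcal P_{S_1}$ consists of the forms
$$
\rho_0+d\sum_{i=1}^3\big(v_ie_{i8}+\tfrac12w_i\omega_i\big),\qquad v,w\in\mathbb R^3.
$$
By~(\ref{structure}), these have the shape~(\ref{type1}) with
$$
Y=E_8-\sum v_iE_i,\qquad\alpha_0=e_8-\sum v_ie_i,\qquad\alpha_k=e_k+v_ke_8+w_ie_j-w_je_i.
$$
Put $x=|v|^2$, $y=|w|^2$ and $p=v\cdot w$. The matrix of $\alpha_0,\ldots,\alpha_3$ is the identity plus a skew--symmetric matrix with entries $\pm v_i$, $\pm w_i$ and Pfaffian $\pm p$. Also $\alpha_0(Y)=1+x$ and $\alpha_k(Y)=(v\times w)_k$. Therefore
$$
D=1+x+y+p^2,\qquad Q=(1+x)^2-\tfrac13(xy-p^2).
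$$
By Proposition~\ref{volume} and Lemma~\ref{critical}, we look for critical points of $DQ$ with $Q>0$.

On pairs $v,w$ lying on a given line, $DQ=(1+x)^3(1+y)$. This is critical only at $v=w=0$, which gives $\rho_0$. Where $v$ and $w$ are independent, $(x,y,p)$ is a submersion. Differentiating in $p$, $y$ and $x$ gives the equations
$$
p\,(3Q+D)=0,\qquad3Q=xD,\qquad3Q=\big(y-6(1+x)\big)D.
$$
So $p=0$ and $y=7x+6$. Then $D=8x+7$ and $3Q=3-4x^2$, and the remaining equation is
$$
12x^2+7x-3=0.
$$
Its only positive root is $x_1$, and there $Q=x_1D/3>0$. Shrinking first $w$ and then $v$ to zero keeps $D$ and $Q$ positive, so these critical points are $PSU(3)$--forms. The subgroup generated by $E_1,E_2,E_3$ rotates $v$ and $w$ simultaneously, so all of them are conjugate to $\rho_1$. We find $f(\rho_1)=x_1^2(8x_1+7)^4/9\approx68.5$.

Next we turn to $S_2$. Here $\Lambda^2_{S_2}$ is spanned by $de_3$, $de_8$, $e_{38}$, $\omega_3$, $\eta_1$ and $\eta_2$. So $\mathcal P_{S_2}$ consists of the forms
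$$
\rho_0+a\,de_{38}+\tfrac s2\,d\omega_3+\tfrac{\sqrt3}2e_8\wedge\eta,
$$
with $a,s\in\mathbb R$ and $\eta$ in the span of $\eta_1,\eta_2$. These have the shape~(\ref{type2}) with $Y=E_8-aE_3$, $|\lambda|^2=1+s^2$ and
$$
\Omega_3=\tfrac12\omega_3-\tfrac{\sqrt3}2a\,\omega_0,\qquad\Omega_8=\tfrac a2\omega_3+\tfrac{\sqrt3}2(\omega_0+\eta).
$$
Putting $x=a^2$ and $y=\langle\eta,\eta\rangle$, we get
$$
R=(1+x)^2+y,\qquad\Gamma=R-3xy,\qquad f=(1+s^2)^2R^2(R-3xy).
$$
A critical point with $\Gamma>0$ has $s=0$. If $a=0$ then $f=(1+y)^3$, and if $\eta=0$ then $f=(1+x)^6$. In both cases only $\rho_0$ is critical. Otherwise, differentiating in $y$ and $x$ gives
$$
R-2xy=xR,\qquad2(1+x)(R-2xy)=yR.
$$
So $y=2x(1+x)$ and $R=(1+x)(1+3x)$, and the remaining equation is
$$
7x^2-2x-1=0.
$$
Its only positive root is $x_2$, and there $\Gamma=R(3x_2-1)/2>0$. As $\Gamma$ is affine in $y$ and positive for $y=0$, shrinking first $\eta$ and then $a$ to zero keeps $f$ positive. So these critical points are $PSU(3)$--forms. The circle $S_1$ rotates $\eta$, while a half--turn about $E_1$ fixes $\eta$ and changes the sign of $a$. So all of them are conjugate to $\rho_2$. We find $f(\rho_2)=R^3(3x_2-1)/2\approx21.8$.
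\end{proof}

\begin{thm}\label{newexamples}
The forms $\rho_1$ and $\rho_2$ are harmonic $PSU(3)$--structures on the compact simply--connected manifold $SU(3)$. They are not parallel, and their metrics are not locally symmetric. No diffeomorphism takes one of $\rho_0,\rho_1,\rho_2$ to a constant multiple of another.
\end{thm}

\begin{proof}
The three forms are cohomologous, and a diffeomorphism $\phi$ acts on $H^3(SU(3),\mathbb R)$ by $\pm1$. So $\phi^*\rho_i=c\rho_j$ forces $c=\pm1$. The total volumes then agree, whence $f(\rho_i)=f(\rho_j)$ and $i=j$.

Every metric on $SU(3)$ is irreducible. Indeed, the factors of a product decomposition would be homotopy spheres of dimensions $3$ and $5$, whereas $\pi_4(SU(3))=0$. Further, $PSU(3)$ is not transitive on $S^7$. So if $\rho_j$ is parallel, its metric is locally symmetric by the Berger--Simons theorem~\cite{si62}.

Suppose then that the metric of $\rho_j$ is locally symmetric. By Cartan's classification, the only compact simply--connected irreducible symmetric $8$--manifold with $e=0$ is $SU(3)$ with a bi--invariant metric. Its harmonic $3$--forms are the multiples of $\rho_0$. By the first paragraph, $j=0$.
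\end{proof}

\medskip
\noindent{\bf Homogeneous spaces.} Witt~\cite[\S3]{wi06} observed that among compact homogeneous spaces of simple groups, the condition $e=0$ singles out $SU(3)$. For invariant harmonic structures on simply--connected spaces, the group need not be assumed simple.

\begin{thm}\label{homog}
Let $(M,\rho)$ be a compact simply--connected harmonic $PSU(3)$--manifold whose automorphism group is transitive. Then $M$ is $SU(3)$ and $\rho$ is left--invariant. If the automorphism group has dimension greater than $8$, then up to a diffeomorphism and a constant factor, $\rho$ is exactly one of $\rho_0,\rho_1,\rho_2$.
\end{thm}

\begin{proof}
The identity component $G_0$ of the automorphism group is compact. Since $M$ is simply--connected, its semi--simple part $G$ is transitive. Write $M=G/H$. The isotropy representation embeds $\mf h$ in $\mf{su}(3)$ and identifies $\mf g/\mf h$ with $\mf{su}(3)$ as an $\mf h$--module. So $\dim\mf h\in\{0,1,2,3,4,8\}$, and $\mf g$ is compact semi--simple of dimension $8+\dim\mf h$. We claim that $\mf g$ has an ideal $\mf{su}(3)$ which meets $\mf h$ trivially. This is clear if $\mf h=0$.

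If $\dim\mf h=2$, then $\mf g=\mf{sp}(2)$ and $\mf h$ has maximal rank, contrary to $e=0$.

If $\dim\mf h=3$, then $\mf h$ is simple and $\mf g=\mf{su}(3)\oplus\mf{su}(2)$. Were $\mf h$ contained in the first summand, it would fix a $3$--dimensional subspace of $\mf g/\mf h$. But a simple subalgebra of $\mf{su}(3)$ has a centraliser of dimension at most $1$. So the claim holds.

If $\dim\mf h=4$, then $\mf h=\mf u(2)$ and $\mf g=4\,\mf{su}(2)$. The simple part of $\mf h$ acts on $\mf g$ by trivial and adjoint summands, whereas $\mf{su}(3)$ contains the summand $\C^2$. This is impossible.

If $\mf h=\mf{su}(3)$, then $\mf g=2\,\mf{su}(3)$. As $\mf h$ is not an ideal, the claim holds.

It remains to exclude $\dim\mf h=1$. Here $\mf g=3\,\mf{su}(2)$. Write the $i$--th summand as $\mf t_i\oplus\mf m_i$, where $\mf t_i$ is a Cartan subalgebra and $\mf h\subset\mf t_1\oplus\mf t_2\oplus\mf t_3$. Let $n_i$ be the weight of $\mf h$ on $\mf m_i$, and regard $\rho$ as a closed $3$--form on $\mf g$ annihilated by contraction with $\mf h$. A circle in $PSU(3)$ fixes a subspace of dimension $2$ or $4$, so at most one $n_i$ vanishes.

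If no $n_i$ vanishes, then $\mf m_1\oplus\mf m_2\oplus\mf m_3$ corresponds to the sum of the root spaces of $\mf{su}(3)$, and $\rho$ restricts non--trivially to it. By $\mf h$--invariance, $\rho$ has no component in $\Lambda^2\mf m_i^*\otimes\mf m_j^*$. Let $Z_i\in\mf m_i\otimes\C$ be root vectors with roots $\theta_i$. For $X\in\mf t_1\oplus\mf t_2\oplus\mf t_3$,
$$
0=d\rho(X,Z_1,Z_2,Z_3)=-(\theta_1+\theta_2+\theta_3)(X)\,\rho(Z_1,Z_2,Z_3).
$$
So the remaining components vanish as well, a contradiction.

If, say, $n_3=0$, then the isotropy circle is conjugate to $S_1$. Here $W=\mf m_1\oplus\mf m_2$, and $K$ contains the third summand $\mf{su}(2)$. Since $D\neq0$, the map $X\mapsto(X\hook\rho)_{|W}$ is injective on $K$. For $X,X'$ in the third summand and $Z,Z'\in W$, closedness gives
$$
\rho([X,X'],Z,Z')=-\rho([Z,Z'],X,X').
$$
The right--hand side depends on $Z,Z'$ only through the class of $[Z,Z']$ in the line $(\mf t_1\oplus\mf t_2)/\mf h$. So the map has rank at most $1$ on the third summand, again a contradiction. This proves the claim.

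The ideal $\mf{su}(3)$ generates a normal subgroup of $G_0$ which acts locally freely, hence simply transitively, on $M$. Thus $M=SU(3)$, the form $\rho$ is left--invariant, and the isotropy group of $G_0$ acts by automorphisms of $SU(3)$. If $\dim G_0>8$, then $\rho$ is invariant under a circle $S\subset PSU(3)$. We may conjugate $S$ into the torus generated by $\mf t$ and, by Lemma~\ref{critical}, scale $\rho$ to lie in $\mathcal P_S$.

The non--zero weights of this torus on $\Lambda^2V^*$ are the roots and $\pm3\varepsilon_i$, where the $\varepsilon_i$ are the weights of $\C^3$. If one of them vanishes on $S$, then $S$ is conjugate to $S_1$ or $S_2$. Otherwise $\mathcal P_S\subset\mathcal P_{S_1}$. The assertion now follows from Proposition~\ref{solutions} and Theorem~\ref{newexamples}.
\end{proof}

\appendix
\section{A cochain identity}\label{cochains}

Splitting the sum in~(\ref{defh}) shows that $h(xy)=(hx)y+x(hy)$, which is Hirsch's formula. Moreover,
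\begin{equation}\label{homotopy}
\delta hx-h\delta x=bx-(-1)^{\deg x}xb.
\end{equation}
Indeed, both sides are natural odd derivations in $x$, and the cochain algebra of a simplex is generated in degrees $0$ and $1$. In degree $0$ both sides equal $(x(3)-x(0))\,b(0123)$. In degree $1$, using $\delta b=0$, both equal $x(34)\,b(0123)+x(01)\,b(1234)$.

Let $(l,u)$ be admissible, and put $c=hl$ and $s=hb$. By~(\ref{homotopy}),
$$
\delta c=3s+bl-lb,\qquad\delta hc=3hs+sl-ls+2bc-2cb.
$$
Together with $\delta l=3b$ and $\delta u=bl+lb$ this gives
\begin{align*}
\delta(2l^3)&=6bl^2+6lbl+6l^2b,\\
\delta(9lu)&=27bu+9lbl+9l^2b,\\
\delta(6cl)&=18sl+6bl^2-6lbl+18cb,\\
\delta(3lc)&=9bc+9ls+3lbl-3l^2b.
\end{align*}
Consequently,
$$
\delta\big(9lu+6cl+3lc+9hc-2l^3\big)=27\,(bu+bc+sl+hs)=27\,\kappa(l,u).
$$

\end{document}
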